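# Asymptotic independence of the spiked eigenvalues and the entire bulk spectrum of large sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Zheng, Pan and Zhong proved that, in a general spiked model with proportional dimension and sample size, a sample spike is asymptotically independent of any fixed analytic linear spectral statistic. We show that the sample spikes are asymptotically independent, in total variation, of the vector of all the other eigenvalues. The result needs only four moments and allows arbitrary population eigenvectors. We assume that the entries have a regular density and that no supercritical eigenvalue is hidden in the population bulk. Counterexamples show that neither assumption can be omitted. For Gaussian data the distance from independence is of exact order $n^{-1/2}$, and we compute the constant.

## 1 Introduction

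Inference on a high-dimensional covariance matrix often uses two parts of the sample spectrum. A few leading eigenvalues measure the strength of the principal components. The remaining ones, which we call the bulk, are used to estimate the noise or to check the model. Combining the two requires their joint law.

The spiked model goes back to Johnstone (2001). Its phase transition was found by Baik, Ben Arous and Péché (2005) and Baik and Silverstein (2006). Central limit theorems for supercritical spikes are due to Paul (2007) and Bai and Yao (2008, 2012).

For the bulk, Bai and Silverstein (2004) proved a central limit theorem for linear spectral statistics (LSS) with analytic test functions. Pan and Zhou (2008) allowed a general fourth moment, and Najim and Yao (2016) allowed smooth test functions.

The joint behaviour was studied later. Baik, Lee and Wu (2018) treated spiked Wigner matrices, and Li, Han and Yao (2020) showed that the sample spikes are asymptotically independent of the trace. The work closest to ours is Zhang, Zheng, Pan and Zhong (2022), whose Theorem 2.4 replaces the trace by any analytic LSS and needs no block structure. Liu, Hu, Bai and Song (2023) allowed diverging spikes, and Banerjee (2022) proved an analogue at the edge of a Wigner matrix. Zhou and Yin (2026) found that dependence can survive in correlation matrices with large spikes. In all of these results the bulk enters through finitely many smooth linear statistics. Chen and Li (2026) control a whole spectrum in total variation, but for a different problem, namely comparison with the GOE after Gaussian noise is added.

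We ask whether *any* function of the bulk carries information about the fluctuations of the spikes. Theorem 2.1 says that none does: conditionally on all the bulk eigenvalues, the spikes have the same Gaussian limit, in total variation. Theorem 2.2 gives the exact size of the remaining dependence for Gaussian data. Theorem 2.3 shows that this stronger conclusion needs hypotheses beyond those of Zhang et al. In particular, it fails for every discrete entry distribution.

Our proof integrates by parts along vector fields that move the spikes and leave every other eigenvalue fixed. Stein's method was used to prove asymptotic independence by Pimentel (2022) and Tudor (2023). Integration by parts localized to the regular part of a law appears in Bally and Caramellino (2016). To construct our fields we use the random paving theorem of Bourgain and Tzafriri (1991) and the classical fact that a point has zero $H^{1/2}$ capacity.

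Section 2 states the results, Sections 3–5 prove them, and the Appendix contains three technical lemmas. We write $\|\cdot\|$ for the spectral norm, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean or Frobenius norm and inner product, and $\circ$ for the entrywise product. An event holds with high probability (w.h.p.) if its probability tends to one.

## 2 The main results

Let $X=(x_{ij})$ be $p\times n$, let $\Gamma$ be a deterministic $p\times p$ matrix, and let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of
$$S=n^{-1}\Gamma XX^\top\Gamma^\top .$$
Let $\alpha_1\ge\dots\ge\alpha_p$ be the eigenvalues of $\Sigma=\Gamma\Gamma^\top$, and let $u_k$ be a unit eigenvector of $\Gamma^\top\Gamma$ for $\alpha_k$. The number $K$ of spikes is fixed.

**Assumption 1.** The $x_{ij}$ are independent copies of a real variable $x$ with $Ex=0$, $Ex^2=1$ and $\gamma_4=Ex^4<\infty$.

**Assumption 2.** $p/n\to c\in(0,\infty)$, the spectral distribution of $\Sigma$ converges to $H\neq\delta_0$, and $\max_{i>K}\operatorname{dist}(\alpha_i,\operatorname{supp}H)\to0$.

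**Assumption 3.** The spikes $\alpha_1>\dots>\alpha_K>\max\operatorname{supp}H$ are fixed and $\psi'(\alpha_K)>0$, where
$$\psi(\alpha)=\alpha+c\alpha\int\frac{s}{\alpha-s}\,dH(s).$$

Write $\psi_k=\psi(\alpha_k)$, $\psi_k'=\psi'(\alpha_k)$, and so on. Put
$$\psi^{(n)}(\alpha)=\alpha+\frac\alpha n\sum_{i>K}\frac{\alpha_i}{\alpha-\alpha_i},\qquad \theta_k=\psi^{(n)}(\alpha_k),\qquad W_k=\sqrt n(\lambda_k-\theta_k).$$
Let $W=(W_1,\dots,W_K)$ and $\Lambda=(\lambda_{K+1},\dots,\lambda_p)$. We measure dependence by
$$D_n=d_{\rm TV}\big(\mathcal L(W,\Lambda),\ \mathcal L(W)\otimes\mathcal L(\Lambda)\big).$$

### 2.1 Independence of the spikes and the bulk

**Assumption 4.** $x$ has a density $f$ that is positive and locally Lipschitz on an open interval $J$, possibly unbounded, and vanishes outside $J$.

**Assumption 5.** $c\int_{(0,\infty)}s^2(s-t)^{-2}\,dH(s)>1$ for every $t\in\operatorname{supp}H$, the value $+\infty$ being allowed.

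Assumption 4 imposes nothing at the ends of $J$. It covers the standardized Student, Laplace, uniform, gamma, beta and lognormal laws, and every Gaussian convolution. Assumption 5 says that every point of the population bulk is subcritical. It holds if $H$ has finite support in $(0,\infty)$. It also holds if $H$ lives on finitely many compact intervals in $(0,\infty)$ and has a density bounded below there.

Let $V_n=(\sigma_{kl})_{k,l\le K}$, where
$$\sigma_{kl}=2\alpha_k^2\psi_k'\,1_{k=l}+(\gamma_4-3)\alpha_k\alpha_l\psi_k'\psi_l'\sum_i u_{ki}^2u_{li}^2 .$$
The matrix $(\sum_iu_{ki}^2u_{li}^2)$ lies between $0$ and $I$. Since $\gamma_4\ge1$ and $0<\psi_k'<1$, the matrices $V_n$ are uniformly positive definite.

**Theorem 2.1.** *Under Assumptions 1–5,*
$$d_{\rm TV}\big(\mathcal L(W,\Lambda),\ N(0,V_n)\otimes\mathcal L(\Lambda)\big)\to0 .$$
*In particular, $D_n\to0$.*

**Remark 1.** Thus $W$ is asymptotically independent of $T_n(\Lambda)$, uniformly over all measurable maps $T_n$. Examples are $\lambda_{K+1}$, the smallest eigenvalue, gaps, counting functions, and bulk LSS with rough or $n$-dependent test functions. If $\varphi$ is Borel and continuous at $\psi_1,\dots,\psi_K$, then $\sum_{l\le p}\varphi(\lambda_l)$ is a function of $\Lambda$ up to $o_P(1)$. Under our assumptions, Theorem 2.4 of Zhang et al. therefore extends to all such $\varphi$, without their convergence conditions on the population eigenvectors.

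### 2.2 The exact rate for Gaussian data

Let $(\ell_1,\dots,\ell_K)$ be a centred Gaussian vector with
$$E\ell_k\ell_l=\frac{2}{\psi_k'\psi_l'(\alpha_k-\alpha_l)^2}-\frac{2}{(\psi_k-\psi_l)^2}\quad(k\ne l),\qquad E\ell_k^2=\frac{3(\psi_k'')^2-2\psi_k'\psi_k'''}{6(\psi_k')^4}>0 .$$
Let $Z_1,\dots,Z_K$ be independent standard normal variables, independent of this vector.

**Theorem 2.2.** *If $x\sim N(0,1)$ and Assumptions 2 and 3 hold, then*
$$\sqrt n\,D_n\to\frac14\,E\Big|\sum_{k=1}^K\alpha_k\sqrt{2\psi_k'}\,Z_k\ell_k\Big| .$$

**Remark 2.** For $\Sigma=\operatorname{diag}(\alpha,1,\dots,1)$ the limit equals
$$\frac{\alpha(\alpha-1)\sqrt c}{\pi\{(\alpha-1)^2-c\}^{3/2}} .$$
The proof gives a first-order expansion of the joint law of all $p$ eigenvalues. Yang and Johnstone (2018) obtained the Edgeworth correction to the marginal law of $\lambda_1$ in this model.

### 2.3 The role of Assumptions 4 and 5

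**Theorem 2.3.** *Suppose that Assumption 1 holds, $p/n\to c$ and $K=1$.*

*(i) Let $x$ be purely atomic and $\Sigma=\operatorname{diag}(\alpha,1,\dots,1)$. For all but countably many $\alpha>1+\sqrt c$, we have $D_n\to1$.*

*(ii) Let $\gamma_4\ne3$, and let $H\neq\delta_0$ satisfy $c\int s^2(s-t)^{-2}dH(s)<1$ at $t=\max\operatorname{supp}H$. Then $\liminf D_n>0$ for some sequence $\Gamma$ satisfying Assumptions 2 and 3.*

**Remark 3.** Populations as in (ii) were studied by Kwak, Lee and Park (2021). A gap remains between (i) and Assumption 4. It is natural to expect that a nonzero absolutely continuous component suffices in Theorem 2.1, but we do not prove this. Nor do we obtain a rate for non-Gaussian data.

## 3 Proof of Theorem 2.1

### 3.1 Preliminaries

The spectrum depends on $\Gamma$ only through $\Gamma^\top\Gamma$, so we take $\Gamma=\Sigma^{1/2}$. Put $Y=n^{-1/2}\Gamma X$, $\underline S=Y^\top Y$ and $s_l=\sqrt{\lambda_l}$, with $\lambda_l=0$ for $l>p$. Let $a_l,v_l$ be unit singular vectors, $Yv_l=s_la_l$. The columns of $X$ and $Y$ are $x_j$ and $y_j$. Scalar functions act entrywise on $X$ and $x_j$, and spectrally on $S$, $\underline S$ and $\Sigma$.

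A *field* is a $p\times n$ matrix $B$ depending on $X$. For $e=(i,j)$ write
$$\partial_e=\partial/\partial x_{ij},\qquad \partial_B=\sum_eB_e\partial_e,\qquad |\nabla B|^2=\sum_e|\partial_eB|^2 .$$
For almost every $X$, the positive eigenvalues are simple, the others vanish near $X$, and
$$\partial_B\lambda_l=2n^{-1/2}s_l\,a_l^\top\Gamma Bv_l. \tag{3.1}$$

We use the following known results. None needs Assumption 4 or 5.

**F1** (Yin, Bai and Krishnaiah, 1988). A $p\times n$ matrix of i.i.d. centred entries with variance $\nu^2$ and finite fourth moment has norm $(\nu(1+\sqrt c)+o_P(1))\sqrt n$.

**F2** (Silverstein, 1995; Silverstein and Choi, 1995). The spectral distribution of $\underline S$ converges to a law $\underline F$. Its Stieltjes transform $m$ satisfies $\psi(-1/m(z))=z$ and extends continuously from $\mathbb C^+$ to $\mathbb R\setminus\{0\}$. Moreover $m(\psi_k)=-1/\alpha_k$ and $m'(\psi_k)=1/(\alpha_k^2\psi_k')$.

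**F3** (Bai and Silverstein, 1999; Bai and Yao, 2012). We have $\lambda_k\to\psi_k$ in probability for $k\le K$. Fix $\alpha_*\in(\max\operatorname{supp}H,\alpha_K)$ with $\psi'(\alpha_*)>0$. Then $\lambda_{K+1}$ is w.h.p. below a constant smaller than $\lambda_*=\psi(\alpha_*)$.

**F4** (Rubio and Mestre, 2011, with truncation by F1). Let $\mu_t$ be the law with Stieltjes transform $-1/\{z(1+tm(z))\}$. Let $\mu_\Sigma(\varphi)$ be the function $t\mapsto\int\varphi\,d\mu_t$ evaluated at $\Sigma$. For bounded continuous $\varphi$,
$$\mathbf a^\top\{\varphi(S)-\mu_\Sigma(\varphi)\}\mathbf a'\to0$$
in probability, uniformly over deterministic unit vectors $\mathbf a,\mathbf a'$.

**F5** (Najim and Yao, 2016, Theorems 2 and 3). For any bounded sequence of population matrices and any $\varphi\in C_c^\infty$, the sequence $\operatorname{tr}\varphi(\underline S)-n\int\varphi\,d\underline F_n$ is tight. Here $\underline F_n$ is defined like $\underline F$, from $p/n$ and the finite population spectrum.

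**F6** (Bourgain and Tzafriri, 1991; Tropp, 2008, Theorem 5). For each $\epsilon>0$ there is $\epsilon'>0$ with the following property. Let $\mathcal K$ be an $N\times N$ matrix with $\|\mathcal K\|\le1$ and entries $O((\log N)^{-3})$. Let $\Pi$ retain each coordinate independently with probability at most $\epsilon'$. Then $P(\|\Pi\mathcal K\Pi\|>\epsilon)\to0$ as $N\to\infty$, uniformly in $\mathcal K$.

Set $\Xi(z)=n^{-1}\sum_{l=K+1}^n(z-\lambda_l)^{-1}$. Then
$$\Xi(\theta_k)=\frac1{\alpha_k}+O_P(n^{-1}),\qquad \Xi'(\theta_k)=-\frac1{\alpha_k^2\,\psi^{(n)\prime}(\alpha_k)}+O_P(n^{-1}). \tag{3.2}$$
To see this, apply F5 with the spikes replaced by zero. By interlacing, the replacement changes $\operatorname{tr}\varphi(\underline S)$ by at most $K\int|\varphi'|$. By the uniform boundedness principle, F5 also holds along sequences converging in $C_c^\infty$. Take $(\theta_k-\lambda)^{-1}$ and $(\theta_k-\lambda)^{-2}$, smoothly cut off just above $\lambda_*$. The Stieltjes transform of $\underline F_n$ at $\psi^{(n)}(\alpha)$ is $-1/\alpha$ for $\alpha$ near $\alpha_k$, which gives (3.2).

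Fix $g_1,\dots,g_K\in C_c^\infty(\lambda_*,\infty)$ with disjoint supports and $g_k=1$ near $\psi_k$. Let $\Omega_0$ be the event that $\lambda_{K+1}<\lambda_*$ and $g_k=1$ near $\lambda_k$ for every $k$. Define
$$b_k=Y^\top g_k(S)u_k .$$
Lipschitz functions of symmetric matrices are Lipschitz in Frobenius norm. Applying this to $\mathcal Y=\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix}$ shows that $b_k$ is bounded and $Cn^{-1/2}$-Lipschitz in $X$. In particular $\sum_e|\partial_eb_k|^2\le C$.

By F2, the restriction of $\mu_{\alpha_k}$ to $(\lambda_*,\infty)$ is an atom at $\psi_k$ of mass $\pi_k=\alpha_k\psi_k'/\psi_k$. Hence F4 gives $|b_k|^2\to\alpha_k\psi_k'$ in probability.

Let $\delta^{\rm g}(B)=\langle X,B\rangle-\sum_e\partial_eB_e$ be the Gaussian divergence. When $k$ is fixed we drop it from $\alpha_k,u_k,b_k,g_k$.

**Lemma 3.1.** *Let $y=Y^\top u$, and let $M$ be the pseudo-inverse of $\lambda_k-\underline S$. On $\Omega_0$,*
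$$\partial_{ub^\top}\lambda_l=2\sqrt{\alpha/n}\,|b|^2\,1_{l=k},\qquad \partial_{ub^\top}|b|^2=2\sqrt{\alpha/n}\,|b|^2(1+y^\top My),$$
$$\delta^{\rm g}(ub^\top)=\sqrt{\alpha/n}\,\big\{|b|^2(n/\alpha-\operatorname{tr}M)-1-y^\top My\big\}.$$

*Proof.* Here $b=Py$ with $P=v_kv_k^\top$, so the first identity follows from (3.1). In a direction $u\xi^\top$,
$$\partial y=\sqrt{\alpha/n}\,\xi,\qquad \partial\underline S=\sqrt{\alpha/n}\,(\xi y^\top+y\xi^\top),\qquad \partial P=M(\partial\underline S)P+P(\partial\underline S)M .$$
Consequently
$$\partial b=\sqrt{\alpha/n}\,\big\{(1+y^\top My)P+|b|^2M+Myb^\top+by^\top M\big\}\xi .$$
Since $Mb=0$, taking $\xi=b$ gives the second identity. Taking the trace and using $u^\top Xb=\sqrt{n/\alpha}\,|b|^2$ gives the third. ∎

On $\Omega_0$ we have $\operatorname{tr}M=n\Xi(\lambda_k)+O(1)$. Thus (3.2) and the mean value theorem yield
$$\sqrt\alpha\,\delta^{\rm g}(ub^\top)=(1+o_P(1))W_k+o_P(1). \tag{3.3}$$

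### 3.2 Three lemmas and the proof of the theorem

Call a field $B$ *admissible* if it is bounded and Lipschitz, and there is a compact $I\subset J$ such that $B_e=0$ whenever $x_e\notin I$. With $\rho=-f'/f$, put
$$\delta(B)=\sum_e\{\rho(x_e)B_e-\partial_eB_e\}.$$
For bounded Lipschitz $\Phi$,
$$E[\Phi\,\delta(B)]=E\,\partial_B\Phi,\qquad E\,\delta(B)^2\le C_I\,E(|B|^2+|\nabla B|^2). \tag{3.4}$$
The identity is integration by parts. For the inequality, note that $\rho$ is bounded on $I$. For $e\ne e'$, two integrations by parts turn the cross term into $E[\partial_eB_{e'}\,\partial_{e'}B_e]$, first for smooth $B$ and then by mollification.

If $0\in\operatorname{supp}H$, Assumption 5 forces $cH((0,\infty))>1$. This leaves two cases.

- If $c=1$, then $\|\Gamma^{-1}\|\le C$ for large $n$.
- If $c\ne1$, then $s_{\min(p,n)}$ is w.h.p. bounded away from zero. This follows from Bai and Yin (1993) when $0\notin\operatorname{supp}H$, and from Bai and Silverstein (1999, Theorem 1.2) otherwise.

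Let $\mathcal A$ consist of the points $\pm\sqrt{\psi_k}$, together with $0$ if $c\neq1$. Choose a closed interval $\mathcal I\subset[0,\sqrt{\lambda_*})$, disjoint from $\mathcal A$, that w.h.p. contains $s_l$ for all $K<l\le\min(p,n)$. For $\eta>0$, let $\Omega$ be the open set on which
$$\|X\|<(2+\sqrt c)\sqrt n,\qquad |s_k-\sqrt{\psi_k}|<\eta\ \ (k\le K),\qquad \operatorname{dist}(s_l,\mathcal I)<\eta\ \ (K<l\le\min(p,n)).$$
Fix $\eta$ so small that $\Omega\subset\Omega_0$ and $\operatorname{dist}(\mathcal I,\mathcal A)>5\eta$. Then $\Omega$ holds w.h.p. Put
$$\|R\|_\Omega^2=E\,1_\Omega(|R|^2+|\nabla R|^2).$$
A *spectral function* is a bounded smooth function of $(\lambda_1,\dots,\lambda_p)$.

The first lemma represents each spike as a divergence.

**Lemma 3.2.** *$W$ is tight. For every $\varepsilon>0$ there are admissible fields $A_1,\dots,A_K$ with $|A_k|+|\nabla A_k|\le C_\varepsilon$ and*
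$$\delta(A_k)=W_k+O_{L^1}(\varepsilon)+o_P(1),\qquad \partial_{A_k}W_l=\sigma_{kl}+O(\varepsilon)+o_P(1).$$
*The constants in the $O$ terms do not depend on $\varepsilon$.*

The second lemma permits integration by parts against spectral functions along fields that need not be admissible.

**Lemma 3.3.** *There is a $C$-Lipschitz function $\Theta(X)\in[0,1]$, compactly supported in $\Omega$ and equal to one w.h.p., such that*
$$|E[\Theta\,\partial_R\Phi]|\le C\|\Phi\|_\infty\|R\|_\Omega$$
*for every spectral function $\Phi$ and every locally Lipschitz field $R$ on $\Omega$.*

The third lemma says that a small field reproduces exactly the action of $A_k$ on the bulk.

**Lemma 3.4.** *Given $A_k$ and $\varepsilon'>0$, there is a locally Lipschitz field $R$ on $\Omega$ with $\limsup\|R\|_\Omega\le\varepsilon'$ and $\partial_R\lambda_l=1_{l>K}\,\partial_{A_k}\lambda_l$ for all $l$.*

**Proof of Theorem 2.1.** Passing to subsequences, assume $V_n\to V$, and let $\gamma=N(0,V)$.

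*Conditional weak convergence.* Take $\Phi=\varphi(W)F(\Lambda)$, where $\varphi\in C_c^\infty(\mathbb R^K)$ and $F$ is smooth with $|F|\le1$. By (3.4) and Lemma 3.4,
$$E[\Theta\Phi\,\delta(A_k)]=E\Big[\Theta F\sum_l\partial_l\varphi(W)\,\partial_{A_k}W_l\Big]+E[\Theta\,\partial_R\Phi]+E[\Phi\,\partial_{A_k}\Theta].$$
The last term is $O(P(\Theta\ne1))=o(1)$. By Lemma 3.3, the middle term is at most $C\|\varphi\|_\infty\varepsilon'+o(1)$ in absolute value, whatever the derivatives of $F$ may be.

Now apply Lemma 3.2. Its $o_P(1)$ errors may be integrated, because $\delta(A_k)$ is bounded in $L^2$ and $\partial_{A_k}W_l$ is bounded on $\Omega$. Letting $n\to\infty$, then $\varepsilon'\to0$, then $\varepsilon\to0$, we obtain
$$\sup_{|F|\le1}\Big|E\,F(\Lambda)\Big\{W_k\varphi(W)-\sum_l\sigma_{kl}\partial_l\varphi(W)\Big\}\Big|\to0 .$$
By density, the supremum may be taken over measurable $F$.

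For any $0\le F_n\le1$, the measures $E[F_n(\Lambda);W\in\cdot\,]$ are tight. Every limit $\nu$ satisfies $\nabla(e^{w^\top V^{-1}w/2}\nu)=0$ as a distribution, so it is a multiple of $\gamma$. It follows that
$$E[\varphi(W)\mid\Lambda]\to\gamma(\varphi)\quad\text{in }L^1. \tag{3.5}$$

*Total variation.* On $\Omega$ put $R_k=n^{-1/2}Xv_kv_k^\top/(2\lambda_k)$. By (3.1), $\partial_{R_k}W_k=1$ and all other eigenvalues are fixed. This field is bounded and has rank one. Its differential has norm $O(n^{-1/2})$ and rank at most $p+n$, so $\|R_k\|_\Omega\le C$. Lemma 3.3, applied to translates of a spectral function, gives
$$d_{\rm TV}\big(\mathcal L(W+h,\Lambda),\mathcal L(W,\Lambda)\big)\le C|h|+P(\Theta\ne1),\qquad h\in\mathbb R^K. \tag{3.6}$$

Let $U$ be independent of $X$, with a smooth density $\varphi$ supported in a ball of radius $\varepsilon$ about the origin. The conditional density of $W+U$ at $w$ is $E[\varphi(w-W)\mid\Lambda]$. By (3.5), it converges in $L^1$ to $(\varphi*\gamma)(w)$ for each $w$. Scheffé's argument then gives
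$$d_{\rm TV}\big(\mathcal L(W+U,\Lambda),(\varphi*\gamma)\otimes\mathcal L(\Lambda)\big)\to0 .$$
Combine this with (3.6) and let $\varepsilon\to0$. ∎

### 3.3 Proof of Lemma 3.2

**The fields.** For $\phi\in C_c^\infty(J)$, put $\tau=\phi/f$ and $h=\rho\tau-\tau'=-\phi'/f$. Then $\tau$ is Lipschitz with compact support, and $E[h(x)\varphi(x)]=E[\tau(x)\varphi'(x)]$ for smooth $\varphi$. These functions $h$ are dense in the centred subspace of $L^4(f)$, since an element of $L^{4/3}(f)$ annihilating them is constant on the interval $J$.

Choose a pair $(\tau,h)$ such that $r=x-h$ has $\|r\|_4\le\varepsilon$. By rescaling we can also arrange $E\tau=E[xh]=1$. Put $\tau_0=\tau-1$, and choose a second pair $(\tilde\tau,\tilde h)$ with $\|\tilde h-\tau_0\|_4\le\varepsilon$. Then $Er=E[xr]=E\tau_0=0$. Taking $\varphi=x^3/3$ and $\varphi=x^2/2$ gives
$$E[x^2\tau_0]=\frac{\gamma_4-3}3+O(\varepsilon),\qquad E[x\tilde\tau]=\frac{\gamma_4-3}6+O(\varepsilon). \tag{3.7}$$
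Define
$$A_k=\sqrt{\alpha}\;\tau(X)\circ(ub^\top)+\alpha\psi_k'\,n^{-1/2}\,\tilde\tau(X)\circ\big((u\circ u)\mathbf 1^\top\big). \tag{3.8}$$
The bounds on $b$ show that $A_k$ is admissible and $|A_k|+|\nabla A_k|\le C_\varepsilon$.

**Two averaging principles.**

(P1) Suppose that $\xi_j$ and $\xi_j^{(j')}$ have mean zero in $x_j$ given the other columns, and that $\xi_j^{(j')}$ does not involve $x_{j'}$. Subtracting $\xi_j^{(j')}$ from $\xi_j$ and $\xi_{j'}^{(j)}$ from $\xi_{j'}$ leaves their covariance unchanged. Hence
$$E\Big|\sum_j\xi_j\Big|^2\le\sum_jE|\xi_j|^2+\sum_{j\ne j'}E|\xi_j-\xi_j^{(j')}|^2 .$$

(P2) Let $\xi_1,\dots,\xi_n$ be exchangeable. For fixed $d$, let $\mathcal F$ be generated by $x_{d+1},\dots,x_n$. Suppose that $\xi_j=\xi_j^0+o_{L^1}(1)$ for $j\le d$, where $\xi^0_j$ depends only on $x_j$ and $\mathcal F$. Suppose also that $\limsup\|\xi_j^0\|_2\le C$ uniformly in $d$, and that $E(\xi_j^0\mid\mathcal F)=c_n+o_{L^1}(1)$ with $c_n$ deterministic. Then $n^{-1}\sum_j\xi_j=c_n+o_{L^1}(1)$, because
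$$E\Big|n^{-1}\sum_{j\le n}\xi_j-c_n\Big|\le E\Big|d^{-1}\sum_{j\le d}\xi_j-c_n\Big|\le Cd^{-1/2}+o(1).$$

**Resolvent estimates.** The Helffer–Sjöstrand formula gives $g(\lambda)=\int(\lambda-z)^{-1}\nu_g(dz)$. The complex measure $\nu_g$ is supported near $\operatorname{supp}g$, annihilates holomorphic functions, and integrates every power of $|\operatorname{Im}z|^{-1}$. All bounds below are polynomial in $|\operatorname{Im}z|^{-1}$, so limits at fixed $z$ may be integrated against $\nu_g$.

Put
$$G_j=(S-y_jy_j^\top-z)^{-1},\qquad w_j=\Gamma G_ju,\qquad \beta_j=(1+y_j^\top G_jy_j)^{-1},\qquad \beta=E\beta_j .$$
Then $b=\int b(z)\,\nu_g(dz)$, where the $j$th coordinate of $b(z)$ is $n^{-1/2}\beta_jx_j^\top w_j$.

The rank-one resolvent identity and the variance bound for quadratic forms give the usual estimates
$$|\beta_j|+|w_j|\le C,\qquad \|\beta_j-\beta\|_2\le Cn^{-1/2}.$$
They also show that deleting one more column changes $w_j$ by $O_{L^2}(n^{-1/2})$, and each coordinate of $w_j$ by $O_{L^2}(n^{-1})$. By the Efron–Stein inequality, each coordinate has variance $O(n^{-1})$.

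Finally, $-\beta_j/z$ is a diagonal entry of $(\underline S-z)^{-1}$, so $\beta\to-zm(z)$. By F4, uniformly in $i$,
$$\beta\,Ew_{ji}=\sqrt\alpha\,u_i\frac{m}{1+\alpha m}+o(1),\qquad\text{and}\qquad\int\frac m{1+\alpha m}\,d\nu_g=\psi_k'. \tag{3.9}$$
The second formula holds because the integrand equals $\psi_k'/(\psi_k-z)$ plus a holomorphic function.

**The divergence.** Put $t_j=u\circ\tau_0(x_j)$. Directly from the definitions,
$$\delta^{\rm g}(ub^\top)-\delta\big(\tau(X)\circ ub^\top\big)=\sum_j\big\{u^\top r(x_j)+t_j^\top\nabla_{x_j}\big\}(b)_j=\int(T_1+T_2+T_3)\,d\nu_g,$$
where
$$T_1=n^{-1/2}\sum_j\beta_j\,(u^\top r(x_j))(x_j^\top w_j),\qquad T_2=\beta n^{-1/2}\sum_jt_j^\top w_j,\qquad T_3=n^{-1}\sum_j\xi_j,$$
$$\xi_j=\sqrt n(\beta_j-\beta)\,t_j^\top w_j-2\beta_j^2\,(t_j^\top\Gamma G_jy_j)(x_j^\top w_j).$$

We have $\|u^\top r(x_j)\|_4\le C\varepsilon$. By Hölder's inequality, replacing $\beta_j$ by $\beta$ in $T_1$ costs $O_{L^1}(\varepsilon)$. The resulting summands are centred because $E[xr]=0$. Thus (P1) gives $T_1=O_{L^1}(\varepsilon)$.

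By (P1) and the coordinatewise bounds, $w_j$ can be replaced by $Ew_j$ in $T_2$. Then (3.9) gives
$$\int T_2\,d\nu_g=\sqrt\alpha\,\psi_k'\,n^{-1/2}\sum_{i,j}u_i^2\tau_0(x_{ij})+o_{L^2}(1).$$

For $T_3$ we use (P2). Let $G^0$ be the resolvent with the first $d$ columns deleted, and put
$$w^0=\Gamma G^0u,\qquad \beta^0=(1+n^{-1}\operatorname{tr}\Sigma G^0)^{-1},\qquad \Delta_j=y_j^\top G^0y_j-n^{-1}\operatorname{tr}\Sigma G^0 .$$
For $j\le d$,
$$\beta_j=\beta^0-(\beta^0)^2\Delta_j+O_{L^1}(n^{-1}),\qquad t_j^\top\Gamma G_jy_j=c^0+o_{L^2}(1),$$
where $c^0=n^{-1/2}E[x\tau_0]\sum_iu_i(\Gamma G^0\Gamma)_{ii}$ is bounded. We may therefore take
$$\xi_j^0=\sqrt n\,\{\beta^0-\beta-(\beta^0)^2\Delta_j\}\,t_j^\top w^0-2\beta^2c^0\,x_j^\top w^0 .$$
This is bounded in $L^2$, since $t_j^\top w^0$ is bounded. Its conditional mean is
$$-(\beta^0)^2n^{-1/2}E[x^2\tau_0]\sum_i(\Gamma G^0\Gamma)_{ii}\,u_iw_i^0=O(n^{-1/2}).$$
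Hence $T_3\to0$ in $L^1$.

The second term of (3.8) has divergence $\alpha\psi_k'n^{-1/2}\sum_{i,j}u_i^2\tilde h(x_{ij})$. It cancels the contribution of $T_2$ up to $O_{L^2}(\varepsilon)$. By (3.3),
$$\delta(A_k)=(1+o_P(1))W_k+O_{L^1}(\varepsilon)+o_P(1).$$
Since $\delta(A_k)$ is bounded in $L^2$, $W_k$ is tight. The first formula of the lemma follows.

**The covariance.** Put $\mathbf d_l=\Gamma g_l(S)u_l$. On $\Omega_0$, (3.1) reads
$$\partial_{A_k}W_l=\frac{2\,\mathbf d_l^\top A_kb_l}{u_l^\top g_l(S)u_l},$$
and the denominator tends to $\pi_l$. Writing $\tau=1+\tau_0$, we have
$$\mathbf d_l^\top A_kb_l=\sqrt{\alpha_k}\,(\mathbf d_l^\top u_k)(b_k^\top b_l)+n^{-1}\sum_j\xi_j,$$
where now
$$\xi_j=\sqrt{\alpha_k}\,\Big(\sum_iu_{ki}\mathbf d_{li}\tau_0(x_{ij})\Big)\,nb_{kj}b_{lj}+\alpha_k\psi_k'\Big(\sum_iu_{ki}^2\mathbf d_{li}\tilde\tau(x_{ij})\Big)\sqrt n\,b_{lj}.$$
The term outside the average tends to $\pi_l\alpha_k^2\psi_k'1_{k=l}$. The two sums over $i$ are bounded.

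For $j\le d$, the resolvent estimates give
$$\mathbf d_l=\mathbf d_l^0+o_{L^2}(1),\qquad \sqrt n\,b_{lj}=x_j^\top\mathbf c_l^0+o_{L^2}(1).$$
Here $\mathbf d_l^0=\int w^0d\nu_{g_l}$ and $\mathbf c_l^0=\int\beta w^0d\nu_{g_l}$, with $w^0$ formed from $u_l$. These vectors are bounded and $\mathcal F$-measurable. After this substitution, the conditional mean of $\xi_j$ is
$$\sqrt{\alpha_k}\,E[x^2\tau_0]\sum_iu_{ki}\mathbf d^0_{li}\mathbf c^0_{ki}\mathbf c^0_{li}+\alpha_k\psi_k'E[x\tilde\tau]\sum_iu_{ki}^2\mathbf d^0_{li}\mathbf c^0_{li}.$$
By F4 and (3.9), uniformly in $i$,
$$\mathbf d^0_{li}=\sqrt{\alpha_l}\,\pi_lu_{li}+o_{L^2}(1),\qquad \mathbf c^0_{li}=\sqrt{\alpha_l}\,\psi_l'u_{li}+o_{L^2}(1).$$
The Cauchy–Schwarz inequality, with weights $u_{ki}^2$, allows us to insert these values. Now (P2) and (3.7) give $\partial_{A_k}W_l=\sigma_{kl}+O(\varepsilon)+o_P(1)$. ∎

### 3.4 Spectral multipliers

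Let $\mathfrak m$ be Lebesgue measure on $\mathbb R$ plus counting measure on $\mathcal A$. The next lemma is proved in the Appendix.

**Lemma 3.5.** *For large $n$, the images of $\underline F$ and $\mu_t$ under $\lambda\mapsto\sqrt\lambda$ are at most $C\mathfrak m$, uniformly over $t\in\operatorname{supp}H\cup\{\alpha_1,\dots,\alpha_p\}$.*

For a function $\chi(x,y)$ that is even in each variable, define
$$\chi[B]=\sum_{a,v}\chi(s,s')\,aa^\top Bvv^\top .$$
The sum runs over orthonormal eigenbases, with $Sa=s^2a$ and $\underline Sv=s'^2v$. This operator is self-adjoint for the Frobenius inner product and has norm at most $\sup|\chi|$. If $\chi=\varphi_1(x^2)\varphi_2(y^2)$, then $\chi[B]=\varphi_1(S)B\varphi_2(\underline S)$.

For $\chi\in C_c^\infty(\mathbb R^2)$ put
$$d_\chi(x,y,s)=\Big(\frac{\chi(x,y)-\chi(s,y)}{x-s}\Big)^2+\Big(\frac{\chi(x,y)-\chi(x,s)}{y-s}\Big)^2,\qquad q_n=\frac1n\sum_{s\in\operatorname{spec}\mathcal Y}d_\chi(\cdot,\cdot,s).$$
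We claim that, for fixed $B$,
$$\sum_e|(\partial_e\chi)[B]|^2\le C\langle B,q_n[B]\rangle. \tag{3.10}$$
Embed $B$ as an upper right block and work in an eigenbasis of $\mathcal Y$, with eigenvalues $z_i$. Then $\chi[B]_{ij}=\chi(z_i,z_j)B_{ij}$. By the Daleckii–Krein formula, its derivative with respect to $\mathcal Y$ in a direction $\Delta$ has entries
$$\sum_l\frac{\chi(z_i,z_j)-\chi(z_l,z_j)}{z_i-z_l}\Delta_{il}B_{lj}+\sum_l\frac{\chi(z_i,z_j)-\chi(z_i,z_l)}{z_j-z_l}B_{il}\Delta_{lj}.$$
As linear maps of $\Delta$, these two terms have squared Hilbert–Schmidt norms summing to $n\langle B,q_n[B]\rangle$. The linear map $X\mapsto\mathcal Y$ has norm $O(n^{-1/2})$, which proves (3.10).

We use multipliers of the form
$$\chi(x,y)=\zeta(y)\big\{1-(1-\kappa(x-y))(1-\kappa(x+y))\big\}. \tag{3.11}$$
Here $\kappa$ and $\zeta$ are smooth, even and $[0,1]$-valued, with $\kappa(0)=1$ and $\operatorname{supp}\kappa\subset[-\eta,\eta]$. On $[0,\infty)$, the function $\zeta$ equals one within distance $\eta$ of a set $\mathcal B$ and vanishes beyond distance $2\eta$. The set $\mathcal B$ is either $\mathcal I$ or $\mathcal I\cup\{\sqrt{\psi_1},\dots,\sqrt{\psi_K}\}$. Note that $\chi(s,s)=\zeta(s)$.

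If $c=1$, put $\Gamma^\sharp=\Gamma^{-1}$. If $c\ne1$, put $\Gamma^\sharp=n^{-1/2}XY^\top\phi(S)$, where $\phi\in C_c^\infty$ equals $1/\lambda$ on $[\eta^2,(\sqrt{\psi_1}+\eta)^2]$. In both cases $\Gamma\Gamma^\sharp\chi[B]=\chi[B]$ on $\Omega$. Define $\mathcal TB=\Gamma^\sharp\chi[\Gamma B]$. By (3.1),
$$\partial_{\mathcal TB}\lambda_l=\zeta(s_l)\,\partial_B\lambda_l\qquad\text{on }\Omega. \tag{3.12}$$

On $\Omega$, the matrix $\Gamma^\sharp$ has bounded norm and its differential has norm $O(n^{-1/2})$. For a fixed vector $\xi$, the differential of $\Gamma^\sharp\xi$ has rank at most $p$. Hence $\sum_e|(\partial_e\Gamma^\sharp)B|^2\le C|B|^2$. Together with (3.10), this gives
$$|\mathcal TB|^2+\sum_e|(\partial_e\mathcal T)B|^2\le C\big\langle\Gamma B,(\chi^2+q_n)[\Gamma B]\big\rangle, \tag{3.13}$$
with $C$ independent of $\kappa$.

### 3.5 Proof of Lemma 3.3

Include the spikes in $\mathcal B$. By (3.12), $\partial_{\mathcal TB}\Phi=\partial_B\Phi$ on $\Omega$ for every spectral function $\Phi$.

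Let $I\subset J$ be a compact interval, and let $\vartheta\in C_c^\infty(J)$ take values in $[0,1]$ and equal one on $I$. Let $\mathcal N$ be entrywise multiplication by $1-\vartheta(X)$. We first show that, for any $\epsilon>0$, one can choose $\kappa$ and $I$ so that w.h.p.
$$\|\chi\Gamma\mathcal N\|^2\le C\epsilon, \tag{3.14}$$
where the norm is that of an operator on matrices.

Let $\Pi$ project onto the coordinates $e$ with $x_e\notin I$. It suffices to bound $\|\Pi\Gamma\chi^2\Gamma\Pi\|$. By Lemma 3.5, and since $\underline F$ has no positive atoms, we can choose $\kappa$ with
$$\sup_x\int\chi(x,\sqrt\lambda)^2\,d\underline F(\lambda)\le\epsilon .$$
Approximate $\chi^2$ within $\epsilon$, on $[0,(2+\sqrt c)\|\Gamma\|]^2$, by a polynomial $\sum_r\varphi_r(x^2)\tilde\varphi_r(y^2)$.

Replace each entry of $X$ outside $I$ by an independent draw from the law of $x$ given $x\in I$. Then standardize all the entries. The resulting matrix $\hat X$ has bounded i.i.d. entries and is *independent of $\Pi$*. By F1, $\|X-\hat X\|/\sqrt n$ is w.h.p. as small as we wish once $I$ is large enough.

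Thus, up to $C\epsilon$ in norm, the operator $\Gamma\chi^2\Gamma$ equals
$$B\mapsto\sum_r\Gamma\varphi_r(\hat S)\Gamma\,B\,\tilde\varphi_r(\hat{\underline S}).$$
Write $\tilde\varphi_r(\hat{\underline S})=c_rI_n+Q_r$, with $c_r=E\tilde\varphi_r(\hat{\underline S})_{11}\to\int\tilde\varphi_r\,d\underline F$. By the choice of $\kappa$, the scalar parts together contribute at most $C\epsilon$.

The remaining operator is independent of $\Pi$. Its norm is w.h.p. bounded by a constant that does not depend on $I$. By Lemma 6.1, its entries are w.h.p. at most $n^{-1/3}$. If $P(x\notin I)$ is small enough, F6 shows that its compression by $\Pi$ has norm at most $\epsilon$ w.h.p. This proves (3.14).

Fix $\epsilon$ small, and with it $\kappa$, $I$ and $\vartheta$. By (3.10), $\|\chi\Gamma\mathcal N\|$ is a $C$-Lipschitz function of $X$. Take for $\Theta$ a product of Lipschitz cutoffs in this norm and in the quantities defining $\Omega$. We can arrange that $\Theta=1$ w.h.p. and that $\|\mathcal T\mathcal N\|\le1/2$ on its support. There put
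$$Q=(1-\mathcal T\mathcal N)^{-1}R,\qquad B=\Theta\,\vartheta(X)\circ Q=\Theta\,(Q-\mathcal NQ).$$
The field $B$, extended by zero, is admissible. Since $\mathcal NQ$ and $\mathcal T\mathcal NQ$ act identically on $\Phi$, we have $\partial_B\Phi=\Theta\,\partial_R\Phi$. Moreover,
$$\partial_eQ=(1-\mathcal T\mathcal N)^{-1}\{\partial_eR+(\partial_e\mathcal T)\mathcal NQ+\mathcal T(\partial_e\mathcal N)Q\}.$$
By (3.13) and $\sum_e|(\partial_e\mathcal N)Q|^2\le C|Q|^2$, it follows that
$$|B|^2+|\nabla B|^2\le C\,1_\Omega(|R|^2+|\nabla R|^2).$$
The lemma now follows from (3.4). ∎

### 3.6 Proof of Lemma 3.4

Take $\mathcal B=\mathcal I$ and $R=\mathcal TA_k$. The required action on the eigenvalues is (3.12). It remains to choose $\kappa$ so that $R$ is small.

For a continuous $q\ge0$, even in each variable, put
$$\mathcal E(q)=E\,1_\Omega\Big\{\langle\Gamma A_k,q[\Gamma A_k]\rangle+\sum_e\langle\Gamma\partial_eA_k,q[\Gamma\partial_eA_k]\rangle\Big\},$$
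$$\|q\|_{\mathfrak m}=\sup_y\int q(x,y)\,\mathfrak m(dx)+\sup_x\int q(x,y)\,\mathfrak m(dy).$$
The following lemma, proved in the Appendix, says that $A_k$ does not concentrate near the diagonal in the singular bases.

**Lemma 3.6.** *$\limsup\mathcal E(q)\le C_\varepsilon\|q\|_{\mathfrak m}$, with $C_\varepsilon$ independent of $q$.*

The spectral distribution of $S$ converges to $\int\mu_t\,dH(t)$. By Lemma 3.5, the limiting spectral distribution of $\mathcal Y$ is therefore at most $C\mathfrak m$. Hence, uniformly on compact sets,
$$\chi^2+q_n\le Cq+o_P(1),\qquad q=\chi^2+\int d_\chi(\cdot,\cdot,s)\,\mathfrak m(ds).$$
For fixed $\kappa$ the functions $q_n$ are uniformly bounded. So (3.13) and Lemma 3.6 give $\limsup\|R\|_\Omega^2\le C_\varepsilon\|q\|_{\mathfrak m}$.

From (3.11) we have $0\le\chi\le\sum_\pm\kappa(x\pm y)$, and
$$|\chi(x,y)-\chi(s,y)|\le\sum_\pm|\kappa(x\pm y)-\kappa(s\pm y)|,$$
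$$|\chi(x,y)-\chi(x,s)|\le\sum_\pm\big\{|\kappa(x\pm y)-\kappa(x\pm s)|+\kappa(x\pm y)|\zeta(y)-\zeta(s)|\big\}.$$
Also, $\chi$ vanishes when either argument is within $2\eta$ of $\mathcal A$. Every term of $\|q\|_{\mathfrak m}$ involving an atom is therefore at most $C\int\kappa^2$. A change of variables in the remaining terms yields
$$\|q\|_{\mathfrak m}\le C\int\kappa^2+C\iint\frac{(\kappa(x)-\kappa(y))^2}{(x-y)^2}\,dx\,dy. \tag{3.15}$$

Finally take $\kappa(x)=N^{-1}\sum_{j=1}^N\kappa_0(2^jx)$, where $\kappa_0$ is one fixed function of the permitted kind. The double integral is a multiple of $\int|\xi||\hat\kappa(\xi)|^2d\xi$. In this form, the inner product of the $j$th and $j'$th dilates is $O(2^{-|j-j'|})$. The right side of (3.15) is thus $O(1/N)$, and a large $N$ finishes the proof. ∎

## 4 Proof of Theorem 2.2

For Gaussian entries, (3.4) holds with $\delta=\delta^{\rm g}$ for every bounded Lipschitz field. Hence $W$ is tight by (3.3).

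The functions $s_l$ and $|b_k|$ are $Cn^{-1/2}$-Lipschitz. By Gaussian concentration, $W$ has bounded moments of every order. For the same reason there is a $C$-Lipschitz cutoff $\Theta$, supported in $\Omega_0\cap\bigcap_k\{|b_k|^2\ge\alpha_k\psi_k'/2\}$, with $P(\Theta\ne1)$ exponentially small.

Let $\varphi_{k,n}$ be the cut-off version of $(\theta_k-\lambda)^{-1}$ used for (3.2), and put
$$L_k=\sum_{l=K+1}^n\varphi_{k,n}(\lambda_l)-n/\alpha_k .$$
This is a function of $\Lambda$. Smooth linear statistics are $C$-Lipschitz in $X$, so $L_k$ has bounded moments. Likewise, the errors in (3.2) are $O(n^{-1})$ in every $L^r$ on $\Omega_0$.

The central limit theorem of Bai and Silverstein (2004) extends to smooth test functions by the Gaussian Poincaré inequality. It shows that $L-EL$ is asymptotically normal, with covariance
$$2\Big\{\frac{m'(z)m'(z')}{(m(z)-m(z'))^2}-\frac1{(z-z')^2}\Big\}\quad\text{at }z=\psi_k,\ z'=\psi_l .$$
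Substituting $m(\psi(\alpha))=-1/\alpha$, and taking the limit when $k=l$, identifies the limit law as that of $(\ell_k)$.

Put $B_k=u_kb_k^\top/(2\sqrt{\alpha_k}|b_k|^2)$. By Lemma 3.1, $\partial_{B_k}W_k=1$, every other eigenvalue is fixed, and
$$\delta^{\rm g}(B_k)=\frac1{2\sqrt n}\Big\{\frac n{\alpha_k}-\operatorname{tr}M+\frac{1+y^\top My}{|b_k|^2}\Big\}.$$
The last quotient and $\operatorname{tr}M-n\Xi(\lambda_k)$ are bounded on $\operatorname{supp}\Theta$. By F3 and F4, they converge in probability to constants. Set $\sigma_k^2=2\alpha_k^2\psi^{(n)\prime}(\alpha_k)$ and expand $\Xi$ to second order about $\theta_k$. On $\operatorname{supp}\Theta$ we obtain
$$\delta^{\rm g}(B_k)=W_k/\sigma_k^2-n^{-1/2}\,\partial_k\mathcal P(W,\Lambda)+o_{L^1}(n^{-1/2}),$$
where, for some constants $c_k,c_k'$,
$$\mathcal P(w,\Lambda)=\sum_k\big(\tfrac12L_kw_k+c_kw_k+c_k'w_k^3\big).$$

Let $\nu$ be the law of $(W,\Lambda)$ weighted by $\Theta$, and let $\nu_0=N(0,\operatorname{diag}(\sigma_k^2))\otimes\mathcal L(\Lambda)$. Put $\mathcal D_k=w_k/\sigma_k^2-\partial_k$. Integration by parts along $\Theta B_k$ gives
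$$\nu(\mathcal D_k\varphi)=n^{-1/2}\nu(\varphi\,\partial_k\mathcal P)+o(n^{-1/2})\|\varphi\|_\infty \tag{4.1}$$
for bounded smooth $\varphi(w,\Lambda)$.

Now let $\varphi\in C_c^\infty$ with $|\varphi|\le1$, and let $\bar\varphi(\Lambda)$ be its Gaussian average in $w$. Let $P_t$ be the Ornstein–Uhlenbeck semigroup in $w$, with generator $-\sum_k\sigma_k^2\mathcal D_k\partial_k$. Then
$$\varphi-\bar\varphi=\sum_k\mathcal D_k\varphi_k,\qquad \varphi_k=\sigma_k^2\int_0^\infty\partial_kP_t\varphi\,dt .$$
Since $|\partial_kP_t\varphi|\le C(e^{2t}-1)^{-1/2}$, we have $|\varphi_k|\le C$. By (4.1), uniformly in $\varphi$,
$$\nu(\varphi)-\nu_0(\varphi)=n^{-1/2}\sum_k\nu(\varphi_k\,\partial_k\mathcal P)+o(n^{-1/2}).$$

This first shows that $\nu-\nu_0$ has total variation $O(n^{-1/2})$. As $\partial_k\mathcal P$ is bounded in $L^2(\nu+\nu_0)$, we may then replace $\nu$ by $\nu_0$ on the right. Gaussian integration by parts turns the sum into $\nu_0(\mathcal P(\varphi-\bar\varphi))$. This equals $\nu_0(\mathcal P\varphi)$, because $\mathcal P$ is odd in $w$. Therefore, in total variation,
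$$\mathcal L(W,\Lambda)=(1+n^{-1/2}\mathcal P)\,\nu_0+o(n^{-1/2}).$$
The product of the marginals has the same expansion, with $EL_k$ in place of $L_k$. Hence
$$\sqrt n\,D_n=\tfrac14\,\nu_0\Big|\sum_kw_k(L_k-EL_k)\Big|+o(1),$$
and uniform integrability completes the proof. ∎

## 5 Proof of Theorem 2.3

(i) Write $\underline S=A+\alpha rr^\top$, where $\sqrt n\,r^\top$ is the first row of $X$. Put $\varrho_X(z)=r^\top(z-A)^{-1}r$.

The matrix $X$ has countably many possible values. For two of them, the set $\{\alpha:\Lambda_X(\alpha)=\Lambda_{X'}(\alpha)\}$ is semialgebraic, so it has finitely many boundary points. Discard these points for all pairs and all $n$. At any remaining $\alpha$, equality of two bulk spectra persists on a neighbourhood of $\alpha$.

Let $\mathcal G$ be the event that $\lambda_1>\|A\|$ and $\varrho_X$ has at least two poles. It holds w.h.p. Indeed, the first condition follows from F1 and F3. The second holds because $r^\top A^jr\to\int\lambda^j\,d\underline F$ for $j=0,1,2$, and $\underline F$ is nondegenerate.

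Suppose that $X,X'\in\mathcal G$ have the same bulk. Between two consecutive poles, the equation $\varrho_X(z)=1/\alpha'$ has a root $z(\alpha')$ that is strictly monotone in $\alpha'$. For $\alpha'$ near $\alpha$, this root is a bulk eigenvalue for $X$, hence also for $X'$. Apart from finitely many values of $\alpha'$, it follows that $\varrho_{X'}(z(\alpha'))=1/\alpha'$. The two rational functions therefore coincide.

On $\mathcal G$, the eigenvalue $\lambda_1$ is the largest root of $\varrho_X=1/\alpha$. So $\lambda_1$ is a function of $\Lambda$ there. The graph of this function has probability tending to one under the joint law. Under the product law, its probability is at most the largest atom of $W_1$. That tends to zero by the central limit theorem of Bai and Yao (2008). Thus $D_n\to1$.

(ii) The hypothesis implies $H(\{t\})=0$. Let $H^{(j)}$ be $H$ conditioned on $[0,t-1/j]$. Take $\Gamma$ symmetric, with $\alpha_1>\alpha_2=t$ and $u_1,u_2=(e_1\pm e_2)/\sqrt2$. Let the other population eigenvalues be quantiles of $H^{(j)}$.

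For large fixed $j$, both $\alpha_1$ and $t$ are supercritical. By Theorem 2.2 of Zhang et al. (2022), $(\lambda_1,\lambda_2)$ is asymptotically normal, with covariance given by the formula for $\sigma_{kl}$. Since $\sum_iu_{1i}^2u_{2i}^2=1/2$, the correlation is bounded away from zero as $j\to\infty$. With $\lambda_2$ counted in $\Lambda$, this bounds $\liminf_nD_n$ below by a positive constant independent of $j$. Letting $j=j_n\to\infty$ slowly enough gives the required sequence. ∎

## 6 Appendix

### 6.1 Polynomials in matrices with bounded entries

Write $\xi=O_*(a)$ if $\|\xi\|_r\le C_ra$ for every $r<\infty$. A maximum of polynomially many such variables is $O_*(n^{\epsilon}a)$ for every $\epsilon>0$. A $p\times n$ matrix with bounded centred i.i.d. entries has norm $O_*(\sqrt n)$.

**Lemma 6.1.** *Let $x$ be bounded and let $\varphi$ be a polynomial. Uniformly over deterministic unit vectors,*
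$$\mathbf a^\top\{\varphi(S)-E\varphi(S)\}\mathbf a'=O_*(n^{-1/2}).$$
*Every entry of $\varphi(\underline S)-(E\varphi(\underline S)_{11})I_n$ is also $O_*(n^{-1/2})$.*

*Proof.* Let $S^0=S-y_1y_1^\top-y_2y_2^\top$. Expanding the powers of $S$ writes $\mathbf a^\top\{\varphi(S)-\varphi(S^0)\}\mathbf a'$ as a finite combination of chains
$$(\mathbf a^\top M_0y_{j_1})(y_{j_1}^\top M_1y_{j_2})\cdots(y_{j_r}^\top M_r\mathbf a'),\qquad j_i\in\{1,2\}, \tag{6.1}$$
where the $M_i$ are powers of $S^0$.

Condition on $S^0$. By the Hoeffding and Hanson–Wright inequalities, each link is within $O_*(n^{-1/2})$ of its conditional mean. That mean is $n^{-1}\operatorname{tr}\Sigma M=O_*(1)$ for a link $y_j^\top My_j$, and zero for the other links.

Each chain is thus $O_*(n^{-1})$, and Burkholder's inequality over the columns gives the first claim. In particular, $n^{-1}\operatorname{tr}\Sigma M$ is within $O_*(n^{-1/2})$ of its mean. The second claim follows by applying the same expansion to
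$$\varphi(\underline S)_{jj'}=\varphi(0)1_{j=j'}+y_j^\top\tilde\varphi(S)y_{j'},\qquad \tilde\varphi(\lambda)=\frac{\varphi(\lambda)-\varphi(0)}\lambda .\qquad ∎$$

### 6.2 Proof of Lemma 3.5

Put $\omega=-1/m(z)$ and $\Upsilon(\omega)=c\int_{(0,\infty)}s^2|s-\omega|^{-2}dH(s)$. The imaginary part of $\psi(\omega)=z$ reads
$$\operatorname{Im}z=(1-\Upsilon(\omega))\operatorname{Im}\omega .$$
So $\Upsilon(\omega)<1$ for $z\in\mathbb C^+$. The set $\{\Upsilon\le1\}$ is closed by Fatou's lemma, and it misses $\operatorname{supp}H$ by Assumption 5. Hence $|\omega-t|$ is bounded below for all $t$ near $\operatorname{supp}H$.

Let $\lambda>0$ satisfy $\operatorname{Im}m(\lambda)>0$. There $\Upsilon(\omega)=1$. Since $\Upsilon(\alpha_k)<1$ and $\Upsilon$ is continuous near $\alpha_k$, the distance $|\omega-\alpha_k|$ is also bounded below. The imaginary part of $\lambda/\omega=\psi(\omega)/\omega$ gives
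$$\frac\lambda{|\omega|^2}=c\int\frac{s\,dH(s)}{|s-\omega|^2}\in[1/\alpha_1,\,C].$$
The densities of $\underline F$ and $\mu_t$ at $\lambda$ are
$$\frac{\operatorname{Im}\omega}{\pi|\omega|^2}\qquad\text{and}\qquad\frac{t\operatorname{Im}\omega}{\pi\lambda|\omega-t|^2}.$$
Both are at most $C\lambda^{-1/2}$, as required.

By continuity of $m$, singular mass on $(0,\infty)$ can occur only where $1+tm(\lambda)=0$. This forces $t=\alpha_k$ and $\lambda=\psi_k$ for some $k\le K$.

It remains to exclude an atom at zero when $c=1$. Then $\Sigma$ is bounded below, so $\underline F=\int\mu_t\,dH(t)$ has no such atom, by comparison with the Marchenko–Pastur law. Since $\mu_t(\{0\})=1/(1+tm(0-))$, we get $m(0-)=\infty$. Thus $\mu_t(\{0\})=0$ for every $t>0$. ∎

### 6.3 Proof of Lemma 3.6

The quadratic form $B\mapsto\langle\Gamma B,q[\Gamma B]\rangle$ is nonnegative. By (3.8), it suffices to bound its expected sum over each of the following families, all of which satisfy $\sum|B|^2\le C_\varepsilon$.

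(a) The matrix $ub^\top$; the matrices $u(\partial_eb)^\top$; the second term of (3.8); and the single-entry matrices obtained when $\partial_e$ falls on $\tau$ or $\tilde\tau$.

(b) The matrices $\tau_0(X)\circ(u(\partial_eb)^\top)$.

(c) The matrix $\tau_0(X)\circ(ub^\top)$.

**Reduction to polynomials.** Define
$$q^{(1)}(t,y)=\int q(\sqrt\lambda,y)\,d\mu_t(\lambda),\qquad q^{(2)}(x)=\int q(x,\sqrt\lambda)\,d\underline F(\lambda),$$
and let $q^{(3)}(t)\ge0$ be the result of both integrations. Regard these functions as operators on matrices, with $t$ acting as $\Sigma$ on the left. By Lemma 3.5, the operator $q^\flat=q^{(1)}+q^{(2)}-q^{(3)}$ is bounded above by $C\|q\|_{\mathfrak m}$. It is therefore enough to prove
$$E\,1_\Omega\sum_B\langle\Gamma B,(q-q^\flat)[\Gamma B]\rangle\to0. \tag{6.2}$$

The left side is linear in $q$ and bounded by a constant times $\sup|q|$ over a fixed square. So we may take $q=\varphi_1(x^2)\varphi_2(y^2)$ with polynomials $\varphi_1,\varphi_2$. Then $(q-q^\flat)[B]=PBQ$, where
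$$P=\varphi_1(S)-\mu_\Sigma(\varphi_1),\qquad Q=\varphi_2(\underline S)-\Big(\int\varphi_2\,d\underline F\Big)I_n .$$

The expression is also continuous, uniformly in $n$, in $P$ and $Q$ for the spectral norm and in $b$ for the Euclidean norm. By F1, we may therefore build $Y$, $P$, $Q$ and $b$ from a bounded standardized truncation $\hat x$ of $x$, and replace $g$ by a polynomial. We leave $\tau_0(X)$ and the vectors $\partial_eb$ unchanged.

By F2 and F4, we may centre $P$ and $Q$ as in Lemma 6.1. All moments are now bounded, so $1_\Omega$ can be dropped.

**Families (a) and (b).** For (a), the sum in (6.2) is at most
$$O_*(1)\max\big\{|\mathbf a^\top\Gamma P\Gamma\mathbf a'|:\ \mathbf a,\mathbf a'\in\{u,e_1,\dots,e_p\}\big\}=O_*(n^{-1/4}).$$
For the second term of (3.8), this uses that the norms of its rows have a bounded sum.

Next let $D_u=\operatorname{diag}(u)$ and $Z=\Gamma D_u\tau_0(X)$, with columns $z_j$. Put $\mathcal H=(Z^\top PZ)\circ Q$. For $B=\tau_0(X)\circ(u\xi^\top)$, the summand in (6.2) is $\xi^\top\mathcal H\xi$. Lemma 6.1 gives $|D_u\Gamma P\Gamma D_u|=O_*(n^{-1/2})$, so
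$$|\mathcal H|\le\max_{j,j'}|Q_{jj'}|\;\|\tau_0(X)\|^2\,|D_u\Gamma P\Gamma D_u|=O_*(n^{1/8}).$$
The matrix $\sum_e\partial_eb\,(\partial_eb)^\top$ has spectral norm $O(n^{-1})$, hence Frobenius norm $O(n^{-1/2})$. This settles (b).

**Family (c).** Here $b_j$ denotes the $j$th coordinate of $b$. By (6.1), $b_j=O_*(n^{-1/2})$, so the diagonal of $\mathcal H$ contributes $O_*(n^{-1/4})$ to $b^\top\mathcal Hb$. By exchangeability, it remains to show that
$$E\big[b_1b_2\,(z_1^\top Pz_2)\,Q_{12}\big]=O(n^{-5/2}). \tag{6.3}$$

Expand each factor in chains (6.1), now allowing $z_1,z_2,y_1,y_2$ as endpoints. A link whose two ends belong to the same column equals its conditional mean, which is $O_*(1)$, plus $O_*(n^{-1/2})$. Every other link is $O_*(n^{-1/2})$, and each chain contains at least one of these. The factor $z_1^\top Pz_2$ also contains the term $z_1^\top\{\varphi_1(S^0)-E\varphi_1(S)\}z_2$. By Lemma 6.1, its coefficient matrix has Frobenius norm $O_*(n^{-1/2})$.

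Consequently, up to errors $O_*(n^{-1})$, the factors have the following form.

- For $j=1,2$, $b_j$ is a linear form $\mathbf c^\top\hat x_j$ with $|\mathbf c|=O_*(n^{-1/2})$.
- $Q_{12}$ is a bilinear form $\hat x_1^\top\mathbf C\hat x_2$ with $\|\mathbf C\|=O_*(n^{-1})$.
- $z_1^\top Pz_2$ is a sum of at most four forms $\xi_1^\top\mathbf D\xi_2$, with $\xi_j\in\{\hat x_j,\tau_0(x_j)\}$ and $|\mathbf D|=O_*(n^{-1/2})$.

The coefficients depend only on $S^0$. Each of the four factors is $O_*(n^{-1/2})$, so the errors contribute $O(n^{-5/2})$ to (6.3).

In the main term, each of the two columns supplies three centred variables. Their product has mean zero unless all three lie in the same row. The conditional expectation is therefore bounded by
$$C\sum_{i,i'}|\mathbf c_i\mathbf c_{i'}\mathbf C_{ii'}\mathbf D_{ii'}|\le C|\mathbf c|^2\,\|\mathbf C\|\,|\mathbf D|=O_*(n^{-5/2}).$$
This proves (6.3) and the lemma. ∎
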